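\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\sump}{\sideset{}{'}\sum}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\large\bf Three-loop Anomalous Dimensions of K\"ahler Operators\\
and Dimension-six Proton Decay\\ in the Supersymmetric Standard Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The anomalous dimensions of the supersymmetric dimension-six proton decay operators are derived at three-loop level in the $\overline{\rm DR}$ scheme, for arbitrary matter content. All gauge contributions are included, as are the Yukawa couplings in closed loops. They follow from a three-loop formula for flavor non-singlet K\"ahler operators with any number of fields and any gauge group. The formula is complete except for the coefficient of one commutator, which is purely off-diagonal and vanishes for proton decay. We obtain it from the known anomalous dimension of a chiral superfield by combining the equations of motion, factorization, and the limit of a large number of fields.
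\end{abstract}

\section{Introduction}

Proton decay is the most direct test of grand unified theories (GUTs). In supersymmetric (SUSY) GUTs, the exchange of superheavy gauge multiplets generates two dimension-six operators in the K\"ahler potential, which induce $p\to\pi^0e^+$. Their coefficients roughly double between the GUT and SUSY scales, so the predicted lifetime depends considerably on their anomalous dimensions. Higher orders are of particular interest in models with extra matter, where the gauge couplings are larger and the decay is faster \cite{HKN}.

The long-distance QCD factor has been computed at two- and three-loop levels \cite{NA,Gracey}, and the GUT threshold corrections at one-loop level \cite{thr}. In the supersymmetric regime, the one-loop anomalous dimensions were found in Ref.~\cite{Munoz}. Hisano, Kobayashi, Muramatsu, and Nagata \cite{HKMN} gave a one-loop formula for arbitrary K\"ahler operators, and extracted two-loop values for proton decay from the effective K\"ahler potential of Ref.~\cite{NN}. Hisano, Kuwahara, Omura, and Sato \cite{HKOS} later treated general four-field operators at two-loop level. To our knowledge, no three-loop result has been given. For four fields, one could in principle start from the general three-loop quartic beta function \cite{ST}, but this would require a conversion from $\overline{\rm MS}$ to a supersymmetric scheme.

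In this Letter, we derive the three-loop anomalous dimensions. We treat operators with any number of fields, since two exact properties then become very restrictive. First, an operator with a single anti-chiral field is governed by the equations of motion. Second, anomalous dimensions add for a product of operators in decoupled theories. The few constants left open at three-loop level are found from the energy of the corresponding state on a sphere, following the large-charge method of Refs.~\cite{Badel,Antipin}. The only three-loop diagrammatic input is the anomalous dimension of a chiral superfield \cite{JJN}.

We fix the notation in Sec.~\ref{ops} and derive the general formula, Eq.~\eqref{main}, in Sec.~\ref{ren}. It is applied to proton decay in Sec.~\ref{res}, and Sec.~\ref{con} contains our conclusions. One constant, which proton decay does not require, is evaluated in the Appendix. That calculation also provides two independent checks.

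\section{Effective operators}
\label{ops}

We consider terms in the K\"ahler potential of the form
\begin{equation}
\cO=(\Phi_1\cdots\Phi_m)^\dagger\,e^{2V}\lambda\,(\Phi_{m+1}\cdots\Phi_{m+n})~.
\end{equation}
The Wilson coefficient $\lambda$ is a gauge-invariant linear map between the two product representations. The proton decay operators have $m=n=2$:
\begin{equation}
\cO^{(1)}\sim\overline U^\dagger\overline D^\dagger e^{2V}QL~,\qquad
\cO^{(2)}\sim\overline U^\dagger\overline E^\dagger e^{2V}QQ~.
\label{pd}
\end{equation}
In each of them the gauge indices can be contracted in only one way.

We assume that no field appears in $\cO$ together with its conjugate. As in Ref.~\cite{HKMN}, we neglect the Yukawa couplings of the fields in $\cO$, which is appropriate for the first two generations. Those of the other fields are kept. Flavor conservation and dimension then allow mixing only among different choices of $\lambda$:
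\begin{equation}
\mu\frac{d\lambda}{d\mu}=\gamma_\cO\,\lambda~,\qquad
\gamma_\cO=\gamma_\cO^{(1)}+\gamma_\cO^{(2)}+\gamma_\cO^{(3)}+\cdots~.
\end{equation}
The same $\gamma_\cO$ governs the unintegrated superfield $\cO$ and its lowest component, a product of $m+n$ scalars. We use the $\overline{\rm DR}$ scheme \cite{Siegel} and, as usual, take it to preserve supersymmetry at this order.

For each factor $\alpha$ of the gauge group, let $a_\alpha=g_\alpha^2/16\pi^2$. We write $C_\alpha(k)$ and $I_\alpha(k)$ for the Casimir invariant and Dynkin index of $\Phi_k$, and define
\begin{equation}
c_k=\sum_\alpha a_\alpha C_\alpha(k)~,\quad
b_\alpha=\sum_l I_\alpha(l)-3C_\alpha(G)~,\quad
\cD=\sum_\alpha b_\alpha a_\alpha^2\frac{\partial}{\partial a_\alpha}~,
\end{equation}
where $l$ runs over all chiral multiplets of the theory. For a field without Yukawa couplings, the results of Ref.~\cite{JJN} (see Ref.~\cite{FJJ} for the product group) reduce to
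\begin{gather}
\gamma_k^{(1)}=-2c_k~,\qquad \gamma_k^{(2)}=4c_k^2+2\cD c_k~,\nonumber\\
\gamma_k^{(3)}=-16c_k^3-2\cD(c_k^2)+\sum_\alpha a_\alpha^2\rho_\alpha C_\alpha(k)~,
\label{field}
\end{gather}
with
\begin{equation}
\rho_\alpha=2a_\alpha b_\alpha^2+10a_\alpha b_\alpha C_\alpha(G)
+\sum_lI_\alpha(l)\Bigl[24\zeta_3\bigl(a_\alpha C_\alpha(G)-c_l\bigr)-10\gamma_l^{(1)}\Bigr]~.
\label{rho}
\end{equation}
Here $\zeta_r=\zeta(r)$, and $\gamma_l^{(1)}$ includes the Yukawa contribution.

From now on, $i,i'$ label the anti-chiral fields in $\cO$, $j,j'$ the chiral ones, and $k$ either. We absorb $\sqrt{a_\alpha}$ into the generators $t_k^A$ and the structure constants $f^{ABC}$, and let $A$ run over the whole gauge group. Gauge invariance reads $T^A\lambda=\lambda T^A$, where $T^A$ is $\sum_it_i^A$ on the left and $\sum_jt_j^A$ on the right. We express the results through the maps
\begin{equation}
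E_{ij}\lambda=t_i^A\lambda\,t_j^A~,\qquad
E_{ii'}\lambda=t_i^At_{i'}^A\lambda~,\qquad
E_{jj'}\lambda=\lambda\,t_j^At_{j'}^A~,
\end{equation}
in the combinations
\begin{align}
N_r&=\sum_i\Bigl(\sum_jE_{ij}\Bigr)^r+\sum_j\Bigl(\sum_iE_{ij}\Bigr)^r-\sum_{i,j}E_{ij}^r~,\\
U&=\sump E_{ij}\,(E_{ii'}+E_{jj'}+E_{ij'}+E_{i'j})\,E_{i'j'}~,\\
H&=\sump\,[E_{ij},[E_{i'j'},E_{ii'}]]~.
\end{align}
A primed sum runs over ordered pairs $i\ne i'$ and $j\ne j'$. Note that $N_1=T^AT^A=\sum_\alpha a_\alpha C_\alpha^{\rm comp}$, where $C_\alpha^{\rm comp}$ is the Casimir operator of the chiral product. If $m=1$ or $n=1$, then $N_r=N_1^r$ and $U=H=0$.

\section{Renormalization factors}
\label{ren}

Every diagram for $\gamma_\cO$ has $m+n$ open matter lines leaving the operator. Its counterterm is a number times a group factor, summed over the choices of the lines involved. The number does not depend on the gauge group, the representations, or $m$ and $n$. We may therefore determine the coefficients of the group factors in any convenient theory. We may also choose the matter in closed loops independently of that on the open lines.

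\subsection{All-order constraints}

Suppose first that $m=1$, so that $\cO=\Phi_1^\dagger e^{2V}B$ with $B$ chiral. Introduce a field $\Phi'$ in the representation conjugate to $\Phi_1$, with superpotential $M\Phi'\Phi_1$. This does not affect $\gamma_\cO$ in a mass-independent scheme. The change of variables $\delta\Phi_1\propto B$ has no anomaly, since $B$ does not contain $\Phi_1$. It gives the identity
\begin{equation}
\overline D^2\cO=4M\Phi'B
\end{equation}
among bare quantities. By the non-renormalization theorem \cite{GSR}, the chiral operators $\Phi'B$ and $\Phi'\Phi_1$ need only wave function renormalization. The factor for $\Phi'$ cancels between $M$ and $\Phi'B$, and hence
\begin{equation}
\gamma_\cO=\sum_j\gamma_j-\gamma_1\qquad(m=1)~.
\label{ward}
\end{equation}
The conjugate statement holds for $n=1$.

Let $\gamma^{\rm comp}$ be the anomalous dimension that an elementary field would have in the representation of the chiral product. We call an expression \emph{mixed} if it vanishes both for $m=1$ and for $n=1$. Then Eq.~\eqref{ward} says that
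\begin{equation}
\gamma_\cO=\sum_k\gamma_k-2\gamma^{\rm comp}+(\text{mixed terms})~.
\label{split}
\end{equation}

To classify the mixed terms, we introduce the symmetrized products
\begin{equation}
P^{A_1\dots A_r}=\sum_jt_j^{(A_1}\cdots t_j^{A_r)}~,\qquad
X^{A_1\dots A_r}=T^{(A_1}\cdots T^{A_r)}-P^{A_1\dots A_r}\qquad(r\ge2)~,
\label{X}
\end{equation}
and define $\bar P$ and $\bar X$ in the same way for the anti-chiral fields. By using the commutation relations and rewriting sums over distinct lines as unrestricted sums, any group factor becomes a polynomial in $T$, $X$, and $\bar X$. The number of generators does not increase in this process.

For $m=1$ all $\bar X$ vanish. The monomials without $\bar X$ add up to $\lambda W$, where $W$ acts on the chiral product alone. For any given chiral fields, we may choose $m=1$, put $\Phi_1$ in their product representation, and set $\lambda=1$. Thus $W=0$ in a mixed expression. The same holds for the sum of the monomials without $X$, and for the sum of those with neither $X$ nor $\bar X$. We conclude that \emph{a mixed expression is a sum of monomials containing both $\bar X$ and $X$}. Each such monomial has at least four generators.

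The second constraint is factorization. If $\cO_1$ and $\cO_2$ belong to decoupled theories, their renormalization constants multiply, so that
\begin{equation}
\gamma_{\cO_1\cO_2}=\gamma_{\cO_1}+\gamma_{\cO_2}~.
\label{add}
\end{equation}
We call an expression with this property \emph{additive}. The maps $N_r$, $U$, and $H$ are additive, since in each of their terms the $E$'s connect all the lines involved. A commutator of additive maps is also additive.

\subsection{One- and two-loop}

At one-loop level there are only two generators, and hence no mixed term. Equation~\eqref{split} gives $\gamma_\cO^{(1)}=4N_1-2\sum_kc_k$, which is the formula of Ref.~\cite{HKMN}.

At two-loop level there are two mixed monomials:
\begin{equation}
\gamma_\cO^{(2)}=\sum_k\gamma_k^{(2)}-4\cD N_1-8N_1^2
+r\,\bar X^{AB}\lambda X^{AB}+r'\,\bar X^{AA}\lambda X^{BB}~.
\label{ans2}
\end{equation}
Here and below, a monomial containing $\lambda$ stands for the corresponding map on $\lambda$. We have $\bar X^{AB}\lambda X^{AB}=\sum'E_{ij}E_{i'j'}=N_1^2-N_2$.

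Let us apply Eq.~\eqref{add} to two operators with $m=n=1$, whose fields have $c_k=c$ and $c_k=\tilde c$, respectively. The cross term is $(2r-16)c\tilde c$, so $r=8$. Next take $\cO_1$ to be an invariant anti-chiral pair and $\cO_2$ an invariant chiral pair. The cross term is $4r'c\tilde c$, so $r'=0$. Therefore
\begin{equation}
\gamma_\cO^{(2)}=\sum_k\gamma_k^{(2)}-4\cD N_1-8N_2~.
\label{two}
\end{equation}

\subsection{Three-loop}

We now show that
\begin{align}
\gamma_\cO^{(3)}={}&\sum_k\gamma_k^{(3)}-2\sum_\alpha a_\alpha^2\rho_\alpha C_\alpha^{\rm comp}
+4\cD N_2+32N_3+16U\nonumber\\
&-96\zeta_3H+\xi\,[N_1,N_2]~,
\label{main}
\end{align}
where $\xi$ is a universal number that we leave undetermined. Its term connects only operators with different eigenvalues of $N_1$.

Let $\Delta$ be $\gamma_\cO^{(3)}$ minus the first line of Eq.~\eqref{main}. That line is additive. By Eq.~\eqref{field}, it also reduces to $\sum_k\gamma_k^{(3)}-2\gamma^{{\rm comp}(3)}$ for $m=1$ or $n=1$. Hence $\Delta$ is both additive and mixed.

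We begin with the monomials in $\Delta$ that have six generators. They contain neither structure constants nor closed loops, so we can study them in a product of U(1) groups without closed matter loops. Such a theory has vanishing beta functions. For sufficiently many fields and U(1) factors, $T$, $P$, and $\bar P$ are independent commuting tensors. Additivity then means that every monomial in these tensors is connected by its index contractions.

Monomials in $T,X,\bar X$ with disconnected contractions are excluded as follows. On substituting Eq.~\eqref{X}, a monomial with three factors of $X$ or $\bar X$ yields one of the same shape in $P$ and $\bar P$, which nothing else can cancel. It must therefore be connected, which leaves only the $r_4$ term below. Those parts of the $r_4$ term that contain both $P$ and $\bar P$ are connected, so the same argument applies next to the monomials with two such factors. Listing the connected contractions, we have
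\begin{align}
\Delta={}&r_1\bar X^{ABC}X^{ABC}+r_2\{\bar X^{AB}X^{ABC}T^C\}+r_3T^A\bar X^{AB}X^{BC}T^C\nonumber\\
&+r_4\{\bar X^{AB}X^{BC}X^{CA}\}+r_5\{\bar X^{AB}X^{ABCC}\}\nonumber\\
&+r_6\bar X^{AAC}X^{BBC}+r_7\{T^A\bar X^{AB}X^{BCC}\}~.
\label{seven}
\end{align}
Braces indicate that the term with $X\leftrightarrow\bar X$ is added, as required by Hermitian conjugation of $\cO$. The disconnected structures $(T^2)^3$, $T^2\,T^AP^{AB}T^B$, and $T^2\,T^AP^{ABB}$ must cancel, which gives
\begin{gather}
r_1+2r_2+r_3+2r_4+2r_5+r_6+2r_7=0~,\nonumber\\
r_2+r_3+3r_4+r_5+r_7=0~,\qquad r_6+r_7=0~.
\label{c1}
\end{gather}

Next, we repeat each field in $\cO$ many times, so that $T$, $P$, and $\bar P$ are of order $n$. The scaling dimension is the lowest energy on the unit three-sphere with the flavor charges of $\cO$. Its leading terms, of order $n^{L+1}$ at $L$ loops, are given by a homogeneous classical solution \cite{Badel}. The gauge charge density of this solution vanishes, and so does the gauge field. Only the $D$-term potential remains, which we write as
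\begin{equation}
D^AJ^A-\frac{D^AD^A}{32\pi^2}~,\qquad J^A=\sum_{\rm flavors}\phi^\dagger t^A\phi~.
\end{equation}
Each quantum has the frequency $(1+t_k^AD^A)^{1/2}$, and the volume is $2\pi^2$. The energy is thus the stationary value of
\begin{equation}
\sum_k\sqrt{1+t_k^AD^A}-\frac{D^AD^A}{16}~.
\end{equation}
With $S=P+\bar P$, the stationary point is $D^A=8T^A-16S^{AB}T^B+\cdots$, and the energy is
\begin{equation}
m+n+4T^2-8S^{AB}T^AT^B+32S^{ABC}T^AT^BT^C+16(S^{AB}T^B)^2+\cdots~.
\label{cl}
\end{equation}
The two-loop term confirms the coefficient of $N_2$ in Eq.~\eqref{two}. The two three-loop terms are exactly the leading parts of $32N_3$ and $16U$. Hence $\Delta$ has no term of order $n^4$. The coefficients of $P^{ABC}T^AT^BT^C$, $(P^{AB}T^B)^2$, and $T^A\bar P^{AB}P^{BC}T^C$ in Eq.~\eqref{seven} then give
\begin{equation}
r_1+r_2=0~,\qquad r_4=0~,\qquad r_3+4r_4=0~.
\end{equation}
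Together with Eq.~\eqref{c1}, these imply $r_3=r_4=r_5=0$ and $-r_1=r_2=r_6=-r_7$.

To fix $r_6$, we take the group ${\rm U}(1)_0\times{\rm U}(1)_1\times{\rm U}(1)_2$ and a product $\cO_1\cO_2$ of separately gauge-invariant operators. The fields of $\cO_1$ are all chiral and are neutral under ${\rm U}(1)_2$. Those of $\cO_2$ are neutral under ${\rm U}(1)_1$. At first order in $a_0$, the two sets of fields interact through a single ${\rm U}(1)_0$ propagator. Their interaction energy on the sphere is therefore bilinear in the expectation values of the ${\rm U}(1)_0$ current multiplet in the two states. Both states are stationary, rotationally invariant, and neutral, so the vector and fermionic components have no expectation values. The interaction energy is then proportional to $\langle J^0\rangle_1\langle J^0\rangle_2$, where $J^0$ is the scalar source of $D^0$.

Choose first $\cO_2=\phi'^\dagger\phi''$, with fields charged only under ${\rm U}(1)_0$, so that $\langle J^0\rangle_2\neq0$. The product has $m=1$, and Eq.~\eqref{ward} shows that there is no interaction energy. Thus $\langle J^0\rangle_1=0$ to all orders in $a_1$, and the interaction energy of order $a_0$ vanishes for every $\cO_2$.

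Now choose $\cO_2$ purely anti-chiral. Then $T=0$, and the only term of order $a_0a_1a_2$ in $\gamma_\cO^{(3)}$ is $r_6\bar P^{220}P^{110}$. We can arrange $P^{110}\ne0$ with three fields of ${\rm U}(1)_1$ charges $(1,-1,0)$ and ${\rm U}(1)_0$ charges $(1,0,-1)$, and similarly $\bar P^{220}\ne0$. Hence $r_6=0$, and all seven coefficients vanish.

Let us return to a general gauge group. Different orderings of a monomial differ by terms with fewer generators, so $\Delta$ is now a mixed expression with at most five generators. A monomial with five generators contains one structure constant, whose indices must belong to three different symmetric tensors. The only possibility is $f^{ABC}\bar X^{AD}T^C\lambda X^{BD}$. Up to a nonzero factor, this is the five-generator part of
\begin{equation}
[N_1,N_2]=-[T^CT^C,\bar X^{AB}]\,\lambda X^{AB}~,
\end{equation}
which is additive and mixed. After subtracting a multiple of it, we are left with $\bar X^{AB}\lambda X^{CD}$ contracted with one of
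\begin{equation}
f^{ACE}f^{BDE}~,\qquad \delta^{AC}M^{BD}~,\qquad \delta^{AB}M^{CD}+M^{AB}\delta^{CD}~.
\end{equation}
Here $M^{AB}$ is either $f^{ACD}f^{BCD}$ or the closed-loop trace ${\rm Tr}\,t^At^B$. The two tests used after Eq.~\eqref{ans2} exclude the second and the third structure in turn. The first gives $-H$. We have thus shown that
\begin{equation}
\Delta=hH+\xi[N_1,N_2]
\label{left}
\end{equation}
with universal numbers $h$ and $\xi$. In the Appendix we find $h=-96\zeta_3$, which completes the derivation of Eq.~\eqref{main}.

\section{Results}
\label{res}

For the operators in Eq.~\eqref{pd}, the space of gauge contractions is one-dimensional even when all four fields are regarded as distinct. Every $E$ is then a number, and both terms in Eq.~\eqref{left} vanish. We number the fields in the order shown in Eq.~\eqref{pd} and put
\begin{equation}
x=\tfrac23a_3~,\qquad w=\tfrac34a_2~,\qquad y=\tfrac1{36}a_Y~,
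\end{equation}
with the hypercharge normalized by $Y_Q=1/6$. Then $c_{\overline U}=2x+16y$, $c_{\overline D}=2x+4y$, $c_{\overline E}=36y$, $c_Q=2x+w+y$, and $c_L=w+9y$. The other group factors are
\begin{equation*}
\begin{array}{c|c|c}
 &\cO^{(1)}&\cO^{(2)}\\\hline
E_{12},\ E_{34}&-x-8y,\ \ -w-3y&-24y,\ \ -x-w+y\\
E_{13},\ E_{14}&x-4y,\ \ 12y&x-4y,\ \ x-4y\\
E_{23},\ E_{24}&x+2y,\ \ -6y&6y,\ \ 6y\\\hline
N_1&2x+4y&2x+4y\\
N_2&4x^2+4xy-80y^2&4x^2-8xy+112y^2\\
N_3&8x^3-6x^2y+204xy^2-800y^3&8x^3-60x^2y+312xy^2+928y^3\\
U&-12y(xw+8wy+45xy+72y^2)&-24y(x-4y)(w+21y)
\end{array}
\end{equation*}

At one-loop level we recover $\gamma^{(1)}_{\cO^{(I)}}=-\frac83a_3-3a_2-\kappa_Ia_Y$, with $\kappa_1=11/9$ and $\kappa_2=23/9$ \cite{Munoz}. The next two orders are
\begin{align}
\gamma^{(2)}_{\cO^{(I)}}&=G_2^{(I)}+\tfrac83b_3a_3^2+3b_2a_2^2+\kappa_Ib_Ya_Y^2~,
\label{p2}\\
\gamma^{(3)}_{\cO^{(I)}}&=G_3^{(I)}-\tfrac12\cD G_2^{(I)}
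+\tfrac43a_3^2\rho_3+\tfrac32a_2^2\rho_2+\tfrac12\kappa_Ia_Y^2\rho_Y~,
\label{p3}
\end{align}
where $G_2=4\sum_kc_k^2-8N_2$ and $G_3=-16\sum_kc_k^3+32N_3+16U$ are given by
\begin{align}
G_2^{(1)}&=\tfrac{64}9a_3^2+\tfrac92a_2^2+\tfrac{257}{162}a_Y^2+8a_2a_3+\tfrac{152}{27}a_Ya_3+\tfrac53a_Ya_2~,\nonumber\\
G_2^{(2)}&=\tfrac{64}9a_3^2+\tfrac92a_2^2+\tfrac{665}{162}a_Y^2+16a_2a_3+\tfrac{176}{27}a_Ya_3+\tfrac13a_Ya_2~,\\
G_3^{(1)}&=-16\bigl(8x^3+2w^3+7354y^3+12x^2w+6xw^2+264x^2y\nonumber\\
&\hspace{2cm}+1770xy^2+30w^2y+342wy^2+24xwy\bigr)~,\nonumber\\
G_3^{(2)}&=-16\bigl(8x^3+2w^3+46882y^3+24x^2w+12xw^2+336x^2y\nonumber\\
&\hspace{2cm}+1428xy^2+6w^2y-90wy^2+48xwy\bigr)~.
\end{align}
The matter content enters only through $b_\alpha$ and $\rho_\alpha$.

Equation~\eqref{p2} agrees with Ref.~\cite{HKMN} only in the $a_2^2$ term. For the SU(3)$_C$ term the disagreement is settled by Eq.~\eqref{ward} alone. When $g_2=g_Y=0$, the lepton in $\cO^{(1)}$ is a free field, and the rest of the operator has $n=1$. Thus $\gamma_{\cO^{(1)}}=\gamma_{\overline U}+\gamma_{\overline D}-\gamma_Q=\gamma_Q$ to all orders. The $a_3^2$ coefficient must then be $64/9+8b_3/3$, whereas Ref.~\cite{HKMN} gives three times this value. We have not compared Eq.~\eqref{p2} term by term with the later calculation of Ref.~\cite{HKOS}, and we claim no priority for the two-loop numbers.

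In the minimal SUSY standard model, $(b_Y,b_2,b_3)=(11,1,-3)$. With $a_f=y_f^2/16\pi^2$ for the third-generation Yukawa couplings, Eq.~\eqref{rho} gives
\begin{align}
\rho_3={}&(88+240\zeta_3)a_3+(45-54\zeta_3)a_2+(\tfrac{55}3-22\zeta_3)a_Y-20a_t-20a_b~,\nonumber\\
\rho_2={}&(120-144\zeta_3)a_3+(127+210\zeta_3)a_2+(15-18\zeta_3)a_Y-30a_t-30a_b-10a_\tau~,\nonumber\\
\rho_Y={}&(\tfrac{440}3-176\zeta_3)a_3+(45-54\zeta_3)a_2+(\tfrac{3173}9-\tfrac{398}3\zeta_3)a_Y\nonumber\\
&-\tfrac{130}3a_t-\tfrac{70}3a_b-30a_\tau~.
\end{align}
The coefficients of the pure gauge terms in Eq.~\eqref{p3} are then
\begin{equation*}
\begin{array}{c|c|c}
 &\cO^{(1)}&\cO^{(2)}\\\hline
a_3^3&\frac{2720}{27}+320\zeta_3&\frac{2720}{27}+320\zeta_3\\
a_3^2a_2&8-72\zeta_3&-44-72\zeta_3\\
a_3a_2^2&140-216\zeta_3&100-216\zeta_3\\
a_2^3&\frac{345}2+315\zeta_3&\frac{345}2+315\zeta_3\\
a_3^2a_Y&-\frac{520}{27}-\frac{88}3\zeta_3&-\frac{868}{27}-\frac{88}3\zeta_3\\
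a_3a_2a_Y&-\frac{16}3&-\frac{32}3\\
a_2^2a_Y&\frac{85}6-27\zeta_3&\frac{125}6-27\zeta_3\\
a_3a_Y^2&\frac{3572}{81}-\frac{968}9\zeta_3&\frac{11324}{81}-\frac{2024}9\zeta_3\\
a_2a_Y^2&\frac{91}6-33\zeta_3&\frac{113}2-69\zeta_3\\
a_Y^3&\frac{285007}{1458}-\frac{2189}{27}\zeta_3&\frac{567535}{1458}-\frac{4577}{27}\zeta_3
\end{array}
\end{equation*}

Let us estimate the effect on the short-distance factor $A_S=\lambda(M_{\rm SUSY})/\lambda(M_{\rm GUT})$. Integrating the dominant $a_3^3$ term with one-loop running, we find for both operators
\begin{equation}
\delta\ln A_S=-\frac1{12}\Bigl(\frac{2720}{27}+320\zeta_3\Bigr)
\bigl[a_3^2(M_{\rm SUSY})-a_3^2(M_{\rm GUT})\bigr]\simeq-1.7\times10^{-3}~.
\end{equation}
Here we have used $\alpha_3=0.090$ at $M_{\rm SUSY}=1$~TeV and $\alpha_3=0.039$ at $M_{\rm GUT}=1.5\times10^{16}$~GeV. The shift is small, but comparable to the differences of $0.1$--$0.3\%$ between the one- and two-loop factors quoted in Ref.~\cite{HKMN}.

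\section{Conclusion and discussion}
\label{con}

We have derived the three-loop anomalous dimensions of the dimension-six proton decay operators, Eq.~\eqref{p3}, for SUSY standard models with any matter content. They are a special case of Eq.~\eqref{main}, which applies equally to larger gauge groups and to operators with more fields. At this order the top Yukawa coupling affects the first-generation operators without any flavor suppression, through $\rho_\alpha$.

Some contributions remain outside our treatment. The constant $\xi$ is needed for three-loop mixing between contractions with different composite Casimir invariants. Operators containing third-generation fields require Yukawa couplings on the open lines. Finally, a lifetime prediction of matching accuracy needs the two-loop threshold corrections at the GUT and SUSY scales, in addition to the known three-loop running of the couplings \cite{FJJ}.

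\section*{Appendix}

Here we determine $h$ in Eq.~\eqref{left}. Consider $\cO=(\Phi_1^\dagger e^{2V}\Phi_2)^n$ in an ${\rm SU}(N)\times{\rm U}(1)$ theory, where $\Phi_{1,2}$ are fundamentals of equal charge. Then $t^A\otimes t^A=a\Pi+e$, where $\Pi$ is the permutation, $a=g_{{\rm SU}(N)}^2/32\pi^2$, and $e$ is an independent constant. We put $s=a+e$ and $\nu=N-1$. In closed loops we omit $\Phi_{1,2}$ and include $3N$ vector-like flavors that are neutral under U(1). The one-loop beta functions then vanish, so the scaling dimension equals the energy on the sphere through next-to-leading order in $1/n$. We compute in two ways the terms of order $\nu n^L$ at $L$ loops, at fixed $a$ and $s$.

First we evaluate the group factors. We have $E_{ij}=aK_{ij}+e$, where $K_{ij}$ contracts the two color indices and $K_{ij}^2=NK_{ij}$. On $(\phi_1^\dagger\phi_2)^n$, the sum $\sum K_{ij}$ acts as $(\phi_1^\dagger\phi_2)\,\partial_{\phi_1^\dagger}\!\cdot\partial_{\phi_2}$, with eigenvalue $n(n+\nu)$. Similarly, $\sum'K_{ij}K_{i'j'}$ has eigenvalue $n(n-1)(n+\nu)(n+\nu-1)$. Inside the sums we may therefore replace
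\begin{equation}
K_{ij}\to1+\frac\nu n~,\qquad
K_{ij}K_{i'j'}\to\Bigl(1+\frac\nu n\Bigr)\Bigl(1+\frac\nu{n-1}\Bigr)~.
\end{equation}
The linked products $K_{ij}K_{ij'}$, $K_{ij}\Pi_{ii'}K_{i'j'}$, and $K_{ij}K_{ij'}K_{i'j'}$ are each a single $K$ times permutations, and give $1+\nu/n$. Also, $\sum_jE_{ij}=\sum_iE_{ij}=ns+a\nu$. The required terms are then
\begin{gather}
N_2\to\nu n^2(4sa-a^2)~,\qquad N_3\to6\nu n^3s^2a~,\nonumber\\
U\to\nu n^3(10s^2a-4sa^2-2a^3)~,\qquad H\to2\nu n^3a^3~.
\end{gather}
Since $\gamma_\cO^{(1)}=4n(n-1)s$ has no such term, $\gamma_\cO$ contains $\nu F$ with
\begin{equation}
F=n^2(8a^2-32sa)+n^3\bigl[352s^2a-64sa^2+(2h-32)a^3\bigr]+\cdots~.
\label{pred}
\end{equation}

On the sphere, $F$ is a zero-point energy. In the classical solution, $\phi_1=ve^{i\sigma t}$ and $\phi_2=ve^{-i\sigma t}$ point along one color direction, with $v^2=n/4\pi^2\sigma$ and $\sigma^3-\sigma=8ns$. We define
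\begin{equation}
u=\sigma^2-1=\frac{8ns}\sigma~,\qquad z=\frac{8na}\sigma~.
\end{equation}
The fluctuations along this color direction depend only on $s$. Each of the other $\nu$ directions contributes the following modes.

The complex gauge boson $W_\mu$ has squared mass $z$. The diagonal $D$ terms and the curvature give the scalars the squared mass $\sigma^2-z$. In the rotating frame, the sum of the two scalar fluctuations is eaten by $W_\mu$. Their normalized difference $\chi$ is described in the unitary gauge by
\begin{equation}
{\cal L}={\cal L}_{\rm Proca}(W)+|\dot\chi|^2-|\nabla\chi|^2+z|\chi|^2+4\sigma\sqrt z\,{\rm Re}(W_0^*\chi)~.
\end{equation}
The transverse modes have $\omega^2=k^2+z$ and multiplicity $2(k^2-1)$, with $k\ge2$. The scalar harmonics have $-\nabla^2=q\equiv k^2-1$ and multiplicity $k^2$. Eliminating $W_0$, we find for them
\begin{equation}
(\omega^2-q)^2-z^2-4\sigma^2(\omega^2-z)=0~.
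\end{equation}
For $k=1$ there is no longitudinal mode, and only the root $\omega^2=4\sigma^2-z$ is present.

The two matter fermions mix with one conjugate gaugino, while the other gaugino stays free. For the two helicities, the one-particle Hamiltonians are equivalent to
\begin{equation}
\pm\begin{pmatrix}p+\sigma&0&\sqrt z\\0&p-\sigma&\sqrt z\\\sqrt z&\sqrt z&-p\end{pmatrix}~,\qquad p=k+\tfrac12~,
\end{equation}
with multiplicity $k(k+1)$ and $k\ge1$. The matrix has trace $p$ and one negative eigenvalue, $p-\eta$, where
\begin{equation}
\eta=\eta_0+\frac{2z\eta}{\eta^2-\sigma^2}~,\qquad \eta_0=2k+1~.
\end{equation}
Up to a constant, these modes contribute to $F$
\begin{align}
&\sqrt{4\sigma^2-z}+\sum_{k\ge2}k^2\Bigl[2q+4\sigma^2+2\sqrt{q^2+4\sigma^2z-z^2}\Bigr]^{1/2}\nonumber\\
&+\sum_{k\ge1}\Bigl[2(k^2-1)\sqrt{k^2+z}-2k(k+1)(\eta-\eta_0)-2k^2\sqrt{k^2+u-z}\Bigr]~.
\label{zero}
\end{align}
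The last term subtracts the closed loops of $\Phi_{1,2}$.

We need only the cubic terms in $z$ and $u$, for which the sums converge. Counterterms do not contribute to them, since on the classical solution they have degree at most two in $z$ and $u$. The vector-like flavors do not contribute either, since they give an even function of $z$ alone. The summands in the first line of Eq.~\eqref{zero} are
\begin{align}
z^3:&\quad\frac k{2q^3}+\frac{2k}{q^5}+\frac1{8kq^2}+\frac1{2kq^4}+\frac1{8k^3q^3}~,\nonumber\\
z^2u:&\quad\frac1{8kq}-\frac1{2kq^2}+\frac1{2kq^3}-\frac{2k}{q^3}+\frac3{8k^3q^2}~,\nonumber\\
zu^2:&\quad-\frac1{2kq}+\frac3{8k^3q}~,
\end{align}
and the $k=1$ mode adds $-1/512$, $3/128$, and $-3/32$, respectively. With $d=\eta_0^2-1$, the corresponding fermionic summands are
\begin{equation}
-\eta_0\Bigl(\frac8{d^2}+\frac{36}{d^3}+\frac{32}{d^4}\Bigr)~,\qquad
\eta_0\Bigl(\frac8{d^2}+\frac{12}{d^3}\Bigr)~,\qquad-\frac{\eta_0}{d^2}~.
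\end{equation}
Summing by partial fractions, we obtain
\begin{equation*}
\begin{array}{l|c|c|c}
 &z^3&z^2u&zu^2\\\hline
\text{scalar harmonics}&\frac18\zeta_5-\frac1{16}&-\frac18&\frac14-\frac38\zeta_3\\
\text{transverse modes}&\frac18(\zeta_3-\zeta_5)&0&0\\
\text{fermions}&-\frac58\zeta_3&\frac18+\frac38\zeta_3&-\frac1{16}\\
\text{subtraction}&\frac18\zeta_3&-\frac38\zeta_3&\frac38\zeta_3\\\hline
\text{total}&-\frac1{16}-\frac38\zeta_3&0&\frac3{16}
\end{array}
\end{equation*}
The terms of lower degree are fixed by the one- and two-loop parts of Eq.~\eqref{pred}. Hence
\begin{equation}
F=\frac{z^2}8-\frac{zu}2+\frac{3zu^2}{16}-\frac{1+6\zeta_3}{16}z^3+\cdots~.
\end{equation}
Using $\sigma^{-2}=1-8ns+\cdots$, we find the three-loop part
\begin{equation}
n^3\bigl[352s^2a-64sa^2-(32+192\zeta_3)a^3\bigr]~.
\end{equation}
Comparison of the $a^3$ term with Eq.~\eqref{pred} gives $h=-96\zeta_3$. The coefficients of $s^2a$ and $sa^2$ involve no free constant, and both agree with Eq.~\eqref{pred}. They provide two checks of Eqs.~\eqref{two} and \eqref{main}.

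\begin{thebibliography}{99}
\bibitem{HKN} J.~Hisano, D.~Kobayashi and N.~Nagata, Phys.\ Lett.\ B {\bf 716}, 406 (2012).
\bibitem{NA} T.~Nihei and J.~Arafune, Prog.\ Theor.\ Phys.\ {\bf 93}, 665 (1995).
\bibitem{Gracey} J.~A.~Gracey, arXiv:1208.5619.
\bibitem{thr} J.~Hisano, T.~Kuwahara and Y.~Omura, arXiv:1503.08561; B.~Bajc, J.~Hisano, T.~Kuwahara and Y.~Omura, arXiv:1603.03568.
\bibitem{Munoz} C.~Mu\~noz, Phys.\ Lett.\ B {\bf 177}, 55 (1986).
\bibitem{HKMN} J.~Hisano, D.~Kobayashi, Y.~Muramatsu and N.~Nagata, arXiv:1302.2194.
\bibitem{NN} S.~Groot Nibbelink and T.~S.~Nyawelo, JHEP {\bf 0601}, 034 (2006).
\bibitem{HKOS} J.~Hisano, T.~Kuwahara, Y.~Omura and T.~Sato, arXiv:1703.08329.
\bibitem{ST} T.~Steudtner and A.~E.~Thomsen, arXiv:2408.05267.
\bibitem{Badel} G.~Badel, G.~Cuomo, A.~Monin and R.~Rattazzi, arXiv:1909.01269.
\bibitem{Antipin} O.~Antipin, A.~Bednyakov, J.~Bersini, P.~Panopoulos and A.~Pikelner, Phys.\ Rev.\ Lett.\ {\bf 130}, 021602 (2023).
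\bibitem{JJN} I.~Jack, D.~R.~T.~Jones and C.~G.~North, hep-ph/9603386, Eqs.~(2.3)--(2.6), (4.1), and (5.1).
\bibitem{Siegel} W.~Siegel, Phys.\ Lett.\ B {\bf 84}, 193 (1979).
\bibitem{FJJ} P.~M.~Ferreira, I.~Jack and D.~R.~T.~Jones, hep-ph/9605440.
\bibitem{GSR} M.~T.~Grisaru, W.~Siegel and M.~Ro\v{c}ek, Nucl.\ Phys.\ B {\bf 159}, 429 (1979).
\end{thebibliography}

\end{document}
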